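\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fG}{\mathcal{G}}
\newcommand{\fH}{\mathcal{H}}
\newcommand{\fN}{\mathcal{N}}
\newcommand{\fE}{\mathcal{E}}
\newcommand{\Sig}{\mathbf{\Sigma}^1_2}
\newcommand{\coan}{\mathbf{\Pi}^1_1}
\newcommand{\HOM}{\operatorname{\mathbf{Hom}}}
\newcommand{\asi}{\operatorname{asi}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rest}{\restriction}

\title{On Minimal Subshifts and the Complexity of Borel Colorings}
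\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for all $3\le k\le\Delta$ the minimal free subshifts of $2^{\Z_2^{*\Delta}}$ with Borel chromatic number at most $k$ form a $\Sig$-complete set. This strengthens the theorem of Brandt, Chang, Greb\'ik, Grunau, Rozho\v{n} and Vidny\'anszky on $\Delta$-regular acyclic Borel graphs, and answers their question about compact free subshifts in the negative. The proof rests on a construction that makes any subshift minimal and free, and affects its Borel combinatorics only on $3$-colorable sets. We also show that it is $\Sig$-hard to distinguish Borel chromatic number at most $3$ from $\Delta+1$ among hyperfinite $\Delta$-regular forests.
\end{abstract}

\section{Introduction}

A recurring theme of \emph{descriptive combinatorics} is the search for canonical obstructions to definable colorings. A single obstruction exists for Borel colorings with countably many colors \cite{KST}, and another for two colors \cite{CMSV}. Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} showed that nothing similar is possible for three colors, because Borel $3$-colorability is $\Sig$-complete. This paper asks whether that complexity persists in topological dynamics, where the vertex set is compact and the edges are given by finitely many homeomorphisms.

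We first fix some terminology. The \emph{Borel chromatic number} $\chi_B(\fG)$ of a Borel graph $\fG$ is the least number of independent Borel sets that cover its vertices. Let
\[\Gamma_m=\Z_2^{*m}=\langle\alpha_1,\dots,\alpha_m\mid\alpha_1^2=\dots=\alpha_m^2=1\rangle.\]
A \emph{$\Gamma_m$-space} is a standard Borel space $X$ with a Borel action of $\Gamma_m$. A \emph{coloring} of $X$ is a map $c$ with $c(\alpha_i\cdot x)\ne c(x)$ for all $x$ and $i$, and $\chi_B(X)$ is defined accordingly. If the action is free, then the \emph{Schreier graph}, which joins $x$ to each $\alpha_i\cdot x$, is $m$-regular and acyclic. For a finite alphabet $A$, the group acts on $A^{\Gamma_m}$ by $(\gamma\cdot y)(g)=y(\gamma^{-1}g)$. A \emph{subshift} is a nonempty closed invariant subset of $A^{\Gamma_m}$. It is \emph{free} if the action on it is free, and \emph{minimal} if all its orbits are dense in it. The subshifts form a compact metrizable space in the Vietoris topology.

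A Borel graph of maximum degree $\Delta$ has a Borel $(\Delta+1)$-coloring \cite{KST}. In contrast with Brooks' theorem, Marks \cite{Marks} showed that this is optimal for acyclic graphs, and Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST20} found hyperfinite examples. Brandt, Chang, Greb\'ik, Grunau, Rozho\v{n} and Vidny\'anszky \cite[Theorem 1.2]{Hom} then proved that for $\Delta\ge3$ the $\Delta$-regular acyclic Borel graphs with $\chi_B\le\Delta$ form a $\Sig$-complete set. They asked whether a characterization becomes possible for compact free subshifts of $2^{\Gamma_\Delta}$ \cite[Question 6.1]{Hom}.

Further completeness theorems have since been obtained by Thornton \cite{Tho}, by Frisch, Shinko and Vidny\'anszky \cite{FSV}, and by Greb\'ik and Higgins \cite{GH}. To our knowledge the question has remained open. Seward and Tucker-Drob \cite{ST} showed that every free action has an equivariant Borel map into a free subshift of $2^{\Gamma_\Delta}$. The difficulty is that the subshift may have a larger Borel chromatic number than the action.

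\subsection*{Results}

Our method is to add limit points deliberately, in such a way that every new orbit carries a visible reason for being colorable. We do this twice. First we write real numbers along the $\alpha_1\alpha_2$-lines of the tree, using a code whose degenerate limits $2$-color the line. This gives compactness. Then we plant prescribed patterns in sparse balls, and save the overwritten data on the bounding spheres. This gives minimality and freeness.

The second step works in general. Say that a $\Gamma_m$-space $X$ \emph{maps to} $Y$ if there is an equivariant Borel map $X\to Y$. Say that $X$ \emph{almost maps to} $Y$ if this holds after discarding from $X$ an invariant Borel set that has a Borel $3$-coloring.

\begin{theorem}\label{t:model}
Let $m\ge3$, let $A$ be a finite alphabet, and put $\hat A=A\sqcup(A\times A\times2)$. There is a Borel map assigning to each subshift $Y\subseteq A^{\Gamma_m}$ a minimal free subshift $M(Y)\subseteq\hat A^{\Gamma_m}$ such that
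\begin{enumerate}
\item $M(Y)$ almost maps to $Y$;
\item every free $\Gamma_m$-space that maps to $Y$ almost maps to $M(Y)$.
\end{enumerate}
\end{theorem}

\paragraph{a) Complexity for subshifts.} The following is our main result.

\begin{theorem}\label{t:main}
Let $3\le k\le\Delta$. The minimal free subshifts $X\subseteq2^{\Gamma_\Delta}$ with $\chi_B(X)\le k$ form a $\Sig$-complete set.
\end{theorem}

The case $k=\Delta$, even without minimality, implies \cite[Theorem 1.2]{Hom} and answers \cite[Question 6.1]{Hom}. The range of $k$ is optimal: for $k>\Delta$ a coloring always exists, and for $k=2$ the dichotomy of \cite{CMSV} applies.

\begin{corollary}\label{c:basis}
Let $3\le k\le\Delta$. No countable family of Borel graphs has the property that a minimal free subshift $X\subseteq2^{\Gamma_\Delta}$ satisfies $\chi_B(X)>k$ exactly when some member of the family has a Borel homomorphism to the Schreier graph of $X$.
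\end{corollary}

\paragraph{b) Complexity for hyperfinite forests.} A Borel graph is \emph{hyperfinite} if it is an increasing union of Borel graphs whose components are finite. The theorem of \cite{Hom} also survives this restriction, with the largest possible gap.

\begin{theorem}\label{t:hyp}
Let $\Delta\ge3$ and let $\Omega\subseteq2^\N$ be $\Sig$. There is a Borel family $(\fG_p)_{p\in2^\N}$ of hyperfinite $\Delta$-regular acyclic Borel graphs such that
\begin{enumerate}
\item if $p\in\Omega$, then $\chi_B(\fG_p)\le3$ and $\fG_p$ has Borel asymptotic dimension at most $1$;
\item if $p\notin\Omega$, then $\chi_B(\fG_p)=\Delta+1$ and $\fG_p$ has infinite Borel asymptotic dimension.
\end{enumerate}
\end{theorem}

Greb\'ik and Higgins \cite{GH} proved that having finite Borel asymptotic dimension is $\Sig$-complete for locally finite graphs. Their examples have unbounded degree, and Theorem~\ref{t:hyp} gives the same conclusion for $3$-regular forests. Theorems~\ref{t:main} and~\ref{t:hyp} cannot be combined; see Section~\ref{s:remarks}.

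\begin{remark}
Several ingredients come from earlier work. Obtaining minimality by planting patterns on sparse sets is the idea behind the minimal models of Weiss \cite{Weiss}; see also \cite{Elek,HZ}. Obtaining freeness by recording colors of markers comes from \cite{GJS,ST}. Bernshteyn and Frisch \cite{BF} have used the asymptotic separation index to construct minimal flows. Sections~\ref{ss:diag} and~\ref{ss:game} adapt arguments of \cite{TV} and of \cite{Marks,Hom}, respectively. Theorem~\ref{t:hyp} is much closer to existing methods than Theorem~\ref{t:main}: it combines non-dominating sets, as in \cite{TV,FSV,GH}, with a toast construction, and related themes appear in the lecture \cite{Vid}. The main new points are Theorem~\ref{t:model} and the compactification in Section~\ref{ss:compact}.
\end{remark}

\paragraph{Roadmap.} Section~\ref{s:prel} states the results we quote and proves two coloring lemmas. Section~\ref{s:model} proves Theorem~\ref{t:model}. Section~\ref{s:var} turns a $\Sig$ set into a family of subshifts, which need not be free. Section~\ref{s:app} deduces the complexity results, and Section~\ref{s:remarks} discusses their limits.

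\section{Preliminaries}\label{s:prel}

Our reference for descriptive set theory is \cite{Kec}. As in \cite{TV}, hardness refers to Borel reductions; by \cite{Sabok}, continuous reductions give the same notion of $\Sig$-completeness. In a graph, $d$ denotes the path distance and $N_r(U)$ the set of vertices within distance $r$ of $U$. The components of a set of vertices are those of the induced subgraph.

We identify $\Gamma_m$ with the tree in which $g$ is adjacent to each $g\alpha_i$, and write $|g|=d(1,g)$. If $X$ is a free $\Gamma_m$-space and $x\in X$, then $g\mapsto g^{-1}\cdot x$ is an isomorphism from this tree onto the component of $x$. Any map $\lambda:X\to A$ \emph{induces} the equivariant map $x\mapsto(\lambda(g^{-1}\cdot x))_{g}$ into $A^{\Gamma_m}$.

\begin{theorem}[{\cite[Sections 4 and 5]{KST}}]\label{t:KST}
Let $\fG$ be a Borel graph with degrees at most $D<\infty$. Then $\fG$ has a Borel $(D+1)$-coloring and a Borel maximal independent set. If there is a Borel function $f$ such that the edges of $\fG$ are the pairs $\{x,f(x)\}$, then $\chi_B(\fG)\le3$.
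\end{theorem}

An \emph{$m$-graph} on $X$ is a tuple $R=(R_1,\dots,R_m)$ of graphs on $X$. Following \cite{Hom}, an \emph{anti-game labeling} of $R$ is a map $c:X\to\{1,\dots,m\}$ such that $c^{-1}(i)$ is $R_i$-independent for each $i$. For a $\Gamma_m$-space this means that $c(x)=c(\alpha_i\cdot x)=i$ never happens. A coloring with values in $\{1,\dots,m\}$ is an anti-game labeling. Both notions pull back along equivariant maps.

We identify the elements of $[\N]^\N$ with their increasing enumerations. The \emph{shift graph} $\fG_S$ joins $x\in[\N]^\N$ to $x\setminus\{\min x\}$. We need two results from \cite{Hom}.

\begin{theorem}[{\cite[Lemma 2.2, Proposition 2.3 and Lemma 4.2]{Hom}}]\label{t:quoted}\leavevmode
\begin{enumerate}
\item Suppose that a game on $\N$ is given for each $x\in[\N]^\N$, that its pruned tree of legal positions is a Borel function of $x$, and that the payoff sets are the sections of a Borel set. Then every infinite subset of $\N$ has an infinite subset $H$ such that the same player has a winning strategy for all $x\in[H]^\N$.
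\item Let $m\ge3$ and let $\fH$ be a locally countable Borel graph. Consider the space of homomorphisms from the tree $\Gamma_m$ to $\fH$, with the shift action. The set of its points with nontrivial stabilizer has a Borel anti-game labeling.
\end{enumerate}
\end{theorem}

An \emph{$r$-path} is a sequence of vertices in which consecutive terms are within distance $r$. A locally finite Borel graph $\fG$ on $X$ has \emph{asymptotic separation index} $\asi(\fG)\le1$ if for every $r$ there is a Borel set $I$ such that neither $I$ nor $X\setminus I$ contains an infinite injective $r$-path \cite{CJMST23}. The first part of the next lemma is due to Conley and Miller \cite{CM}. The second is a form of the usual toast construction.

\begin{lemma}\label{l:toast}
Let $\fG$ be a locally finite acyclic Borel graph on $X$.
\begin{enumerate}
\item If $\asi(\fG)\le1$, then $\chi_B(\fG)\le3$.
\item Let $s_0<s_1<\cdots$ be Borel functions $X\to\N$ that are constant on components. Let $U_n$ be Borel sets such that every vertex lies in infinitely many of them, and every component of $N_{4s_n}(U_n)$ has diameter at most $s_{n+1}$. Then $\asi(\fG)\le1$.
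\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $I$ for $r=3$. Then $N_1(I)$ has finite components, so it has a Borel $2$-coloring. Let $J$ be one color class. Every edge meeting $I$ has an endpoint in $J$. Hence $X\setminus J$ has finite components, and two more colors suffice.

(2) Fix $r\ge1$. After dropping finitely many indices we have $s_n>3r$ for all $n$. Put $Z_n=\bigcup_{j<n}N_{2s_j}(U_j)$. By induction, the components of $Z_n$ have diameter at most $s_n$. Indeed, a component of $Z_{n+1}$ is either a component of $Z_n$ or a connected subset of $N_{3s_n+1}(U_n)$.

Let $Q_n$ be the union of $U_n$ and the components of $Z_n$ that meet $N_1(U_n)$. Then $N_{3r}(Q_n)\subseteq N_{2s_n}(U_n)$, and no vertex at distance exactly $1$ from $Q_n$ lies in $Z_n$. Put $I_n=N_r(Q_n)\setminus Q_n$ and $I=\bigcup_nI_n$. For $j<n$, every point of $I_n$ is within distance $r-1$ of a vertex outside $Z_n\supseteq N_{2r}(I_j)$. So $d(I_n,I_j)>r$, and an $r$-path in $I$ stays in one $I_n$. An $r$-path in $X\setminus I$ starts in some $Q_n$ and cannot leave it. In both cases the path stays in one component of $N_{2s_n}(U_n)$, which is finite.
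\end{proof}

A \emph{system of even lines} in a $\Gamma_m$-space is a Borel set $L$ that meets every orbit, is invariant under $\alpha_1$ and $\alpha_2$, and admits a Borel map $\sigma:L\to2$ with $\sigma(\alpha_i\cdot x)\ne\sigma(x)$ for $i=1,2$. Such systems also pull back along equivariant maps. The system is \emph{isolated} if $\alpha_i\cdot L$ is disjoint from $L$ for all $i\ge3$. These lines play the role of even cycles in the proof of Brooks' theorem.

\begin{lemma}\label{l:brooks}
Let $\Delta\ge3$. A free $\Gamma_\Delta$-space $X$ with an isolated system of even lines has a Borel $\Delta$-coloring.
\end{lemma}

\begin{proof}
We first color $X\setminus L$, by an argument of Conley, Marks and Tucker-Drob \cite{CMT}. For each $x\notin L$ choose, in a Borel way, a \emph{parent}: a neighbor that is closer to $L$. Let $E$ be the set of $x\notin L$ with infinitely many descendants. For $x\in E$ let $f(x)$ be the first child of $x$ in $E$. For $x\notin E\cup L$ let $f(x)$ be the parent of $x$.

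There is no infinite sequence $(x_n)$ in $X\setminus L$ with $f(x_{n+1})=x_n$. Indeed, if some $x_n\notin E$, then each later term is a child of the preceding one, which contradicts $x_n\notin E$. If all terms lie in $E$, their distances to $L$ decrease forever. By K\"onig's lemma, the finite sequences of this kind starting at a given $x$ have a maximal length, the \emph{rank} of $x$. Either $f(x)\in L$, or $f(x)$ has larger rank than $x$. Split each rank level into finitely many independent Borel sets, and color these sets greedily in order of rank. The neighbor $f(x)$ is still uncolored when $x$ is treated, so $\Delta$ colors suffice.

Each $x\in L$ now has $\Delta-2$ colored neighbors. Let $\ell(x)$ consist of the first two colors that they do not use. Put $s(x)=\alpha_1\cdot x$ if $\sigma(x)=0$, and $s(x)=\alpha_2\cdot x$ otherwise. As $L$ is isolated, the edges inside $L$ are exactly the pairs $\{x,s(x)\}$. Let $D=\{x\in L:\ell(x)\ne\ell(s(x))\}$. Give $x\in D$ the first color in $\ell(x)\setminus\ell(s(x))$. If the forward $s$-orbit of $x$ first meets $D$ at time $n\ge1$, then, recursively in $n$, give $x$ the color in $\ell(x)$ not used by $s(x)$. If it never meets $D$, give $x$ the first or second color of $\ell(x)$ according to $\sigma(x)$. In each case $x$ and $s(x)$ receive different colors.
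\end{proof}

\section{The minimal model}\label{s:model}

In this section we prove Theorem~\ref{t:model}. Fix $m\ge3$, write $\Gamma=\Gamma_m$, and let $Y\subseteq A^\Gamma$ be a subshift. A \emph{pattern} is a labeling of a finite subset of $\Gamma$. It \emph{appears} in a labeling $z$ if one of its left translates is a restriction of $z$.

Write $B(v,r)$ and $S(v,r)$ for the closed ball and the sphere of radius $r$ about $v$, and $B_r$ and $S_r$ when $v=1$. The \emph{interior} of $B(v,r)$ is $B(v,r-1)$. A vertex labeled by an element of $A\times A\times2$ is a \emph{wall vertex}.

Put $r_j=1000^j$ for $j\ge1$. Since $|S_r|=m(m-1)^{r-1}$, we have $|B_{r_j}|\le2|S_{r_j}|$ and $2|B_{300r_j}|\le2^{|S_{r_j}|}$. Fix injections
\[A^{B_{r_j}}\to(A\times A)^{S_{r_j}}\qquad\text{and}\qquad\{1,\dots,|B_{300r_j}|\}\times2\to2^{S_{r_j}}.\]
Using these and translation by $v$, wall letters on $S(v,r_j)$ can \emph{store} any $A$-pattern on $B(v,r_j)$, together with a \emph{tag}. A tag consists of a number and a bit, called the \emph{flag}.

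\paragraph{The construction.} A \emph{scaffold} is a sequence $C=(C_j,\tau_j)_{j\ge1}$ of the following kind. The set $C_j\subseteq\Gamma$ is maximal among sets whose points are pairwise more than $20r_j$ apart. The map $\tau_j:C_j\to\{1,\dots,|B_{300r_j}|\}$ takes different values at distinct points within distance $300r_j$.

We define patterns $P_n\in\hat A^{B_{r_n-1}}$ for $n\ge1$ by recursion. Suppose that $P_j$ is known for $j<n$. Let $y\in Y$, let $C$ be a scaffold, and let $O\subseteq\Gamma$. For $j=n-1,\dots,1$, in this order, \emph{select} those balls $B(v,r_j)$ with $v\in C_j$ for which $B(v,10r_j)$ misses $O$ and all selected balls of larger radius. The selected balls are pairwise disjoint. Define $z_n(y,C,O)\in\hat A^\Gamma$ as follows.
\begin{itemize}
\item Outside the selected balls it equals $y$.
\item The interior of a selected ball $B(v,r_j)$ carries the translate of $P_j$ by $v$.
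\item The sphere of that ball stores $y\rest B(v,r_j)$ and the number $\tau_j(v)$. The flag is $1$ if and only if $d(v,O)\le300r_j$.
\end{itemize}
We omit $O$ when it is empty.

Fix, independently of $Y$, a sequence $(q_n)$ that lists every $\hat A$-pattern infinitely often. Put $O_n=\Gamma\setminus B_{r_n-1}$. Consider the finitely many patterns $z_n(y,C,O_n)\rest B_{r_n-1}$ obtained as $y$ and $C$ vary. Let $P_n$ be the first of them, in a fixed order, that extends $q_n$. If none does, let $P_n$ be the first of them. Fix a pair $y,C$ that produces $P_n$.

\begin{definition}
$M(Y)$ is the set of $z\in\hat A^\Gamma$ such that every pattern appearing in $z$ appears in some $P_n$.
\end{definition}

This set is closed and invariant, and it is nonempty by compactness.

\begin{lemma}\label{l:local}
The configurations $z_n(y,C,O)$ and $z_n(y,C)$ agree outside $N_{r_n/2}(O)$. The configurations $z_{n+1}(y,C)$ and $z_n(y,C)$ agree outside $N_{2r_n}(C_n)$.
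\end{lemma}

\begin{proof}
The case $n=1$ is clear, so let $n>1$. Suppose that $B(v,r_j)$ is selected for exactly one of the sets $O$ and $\emptyset$. Then either $d(v,O)\le10r_j$, or $B(v,10r_j)$ meets a larger ball that is also selected for exactly one of them. Iterating this gives
\[d(v,O)\le10r_{n-1}+2\sum_{i<n}r_i\le13r_{n-1}.\]
A flag can differ only if $d(v,O)\le300r_{n-1}$. So all differences occur within distance $301r_{n-1}<r_n/2$ of $O$.

In $z_{n+1}(y,C)$, all the balls $B(v,r_n)$ with $v\in C_n$ are selected. The smaller selected balls are those of $z_n(y,C,O)$ for $O=N_{r_n}(C_n)$. The same estimate therefore gives the second claim.
\end{proof}

Define a family $\fN_n$ of balls recursively. It contains every ball $B(v,r_j)$ selected in the construction of $P_n$, together with the translates by $v$ of the members of $\fN_j$. Any two members are nested or disjoint. The wall vertices of $P_n$ are exactly the points on their spheres. The \emph{parent} of a member is the smallest ball of $\fN_n\cup\{B_{r_n}\}$ that properly contains it.

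\begin{lemma}\label{l:balls}\leavevmode
\begin{enumerate}
\item If $B(v,r_j)\in\fN_n$, then $B(v,10r_j)$ misses the sphere of every other ball of radius at least $r_j$ in $\fN_n\cup\{B_{r_n}\}$. In particular, two distinct such spheres of radii at least $r$ are more than $9r$ apart.
\item If $r\ge1$ and $S(v,r)$ consists of wall vertices of $P_n$, then $B(v,r)\in\fN_n$.
\item If $j<n$ and $B(u,30r_j)\subseteq B_{r_n-1}$, then $d(u,v)\le100r_j$ for some $B(v,r_j)\in\fN_n$.
\item Distinct balls $B(v,r_j),B(v',r_j)\in\fN_n$ with $d(v,v')\le300r_j$ have different tags.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the ball is selected, then $B(v,10r_j)$ misses $O_n$ and all other selected balls of radius at least $r_j$. These contain all the spheres in question. Otherwise the ball lies inside a selected ball $E$. By induction, $B(v,10r_j)$ lies in the interior of $E$ and misses the relevant spheres there.

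(2) Among the members whose spheres meet $S(v,r)$, take $B(v',r')$ of least radius. Let $u$ be a common point of the two spheres. By (1), every point of $S(v,r)$ within distance $4r'$ of $u$ lies on $S(v',r')$. If $r>r'$, then, as $m\ge3$, some point of $S(v,r)$ has distance exactly $2r'+2$ from $u$. This exceeds the diameter of $S(v',r')$, a contradiction. So $r\le r'$, and therefore $S(v,r)\subseteq S(v',r')$. The sphere $S(v,r)$ has points at distances $d(v,v')+r$ and $|d(v,v')-r|$ from $v'$. Hence $v=v'$ and $r=r'$.

(3) We use induction on $n$. Call a selected ball \emph{large} if its radius exceeds $r_j$. Suppose first that $B(u,30r_j)$ misses all large balls. Some $v\in C_j$ has $d(u,v)\le20r_j$, and then $B(v,r_j)$ is selected. If $B(u,30r_j)$ lies in the interior of a large ball, apply the induction hypothesis.

In the remaining case $B(u,30r_j)$ meets the sphere of a large ball $D$. Walking outward from this sphere, we find $u'$ with $d(u,u')\le61r_j$ and $d(u',D)=31r_j$. The set $O_n$ and the other large balls are more than $9r_{j+1}$ away from $D$. So the first case applies to $u'$, and gives a center within distance $81r_j$ of $u$.

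(4) Let $E$ and $E'$ be the parents. If $E=E'$, the numbers in the tags differ. Otherwise we may assume by symmetry that $v'\notin E$. The path from $v$ to $v'$ crosses the sphere of $E$, so both points are within distance $300r_j$ of that sphere. Thus the flag at $v$ is $1$. By (1), the distance from $v'$ to the sphere of $E'$ exceeds $9r_{j+1}-300r_j>300r_j$. Thus the flag at $v'$ is $0$.
\end{proof}

A \emph{cell} of $z\in M(Y)$ is a ball of positive radius whose sphere consists of wall vertices. On any finite set $F$, the configuration $z$ agrees with a translate of some $P_n$. We call the corresponding translate of $\fN_n$ a \emph{chart} for $F$. By Lemma~\ref{l:balls}(2), the cells contained in $F$ are exactly the members of the chart contained in $F$. So every cell has radius $r_j$ for some $j$ and carries $P_j$ in its interior. Moreover, parts (1) and (4) of the lemma hold for cells. By part (3), applied to a chart for $B(u,200r_j)$, every vertex $u$ is within distance $100r_j$ of the center of a cell of radius $r_j$.

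\begin{proposition}\label{p:minimal}
The subshift $M(Y)$ is minimal and free, and $Y\mapsto M(Y)$ is Borel.
\end{proposition}

\begin{proof}
Every $P_j$ appears in every $z\in M(Y)$. So the same patterns appear in all elements of $M(Y)$, which is minimality.

Suppose that $\gamma\cdot z=z$. Choose $j$ with $r_j\ge|\gamma|$, and a cell $B(v,r_j)$ with $|v|\le100r_j$. Then $B(\gamma v,r_j)$ is a cell with the same tag, and $d(v,\gamma v)\le2|v|+|\gamma|\le300r_j$. Hence $\gamma v=v$, so $\gamma=1$.

By induction, $P_n$ depends only on the finite set $\{y\rest B_{r_n}:y\in Y\}$, so it is a continuous function of $Y$. The subshift $M(Y)$ meets the cylinder of a pattern $q$ if and only if $q$ appears in some $P_n$. This is a Borel condition on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:model}]
(1) Call a wall vertex of $z\in M(Y)$ \emph{stray} if it lies on the sphere of no cell. We split $M(Y)$ into three invariant Borel sets.

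\emph{Case 1: $z$ has a stray vertex $u$.} Choose a chart for each $B_i$. For large $i$, the vertex $u$ lies on a sphere $S(v_i,\rho_i)$ of the $i$th chart. We have $\rho_i\to\infty$, since otherwise one of these spheres would lie in $B_i$ and bound a cell. Pass to a subsequence along which $v_i$ converges to an end $\eta$ of the tree.

We claim that a vertex $u'$ is stray if and only if $u'\in S(v_i,\rho_i)$ for all large $i$. If $u'$ is stray, it also lies on spheres of the charts whose radii tend to infinity. By Lemma~\ref{l:balls}(1), these eventually equal $S(v_i,\rho_i)$. Conversely, suppose that $u'\in S(v_i,\rho_i)$ for all large $i$. Then $u'$ is a wall vertex. If it lay on the sphere of a cell, it would lie on two different spheres of the $i$th chart for large $i$, which is impossible.

Thus the stray vertices form the horosphere through $u$ centered at $\eta$. This set is infinite, and $\eta$ is the only end at which it accumulates. So there is exactly one generator $\alpha_t$ such that infinitely many stray vertices begin with $\alpha_t$. Put $f(z)=\alpha_t\cdot z$. This Borel function moves the root one step toward $\eta$, so it generates the Schreier graph on the set of such $z$. By Theorem~\ref{t:KST}, this set has a Borel $3$-coloring.

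\emph{Case 2: there is no stray vertex, and some vertex lies in infinitely many cells.} By Lemma~\ref{l:balls}(1), the interiors of these cells exhaust $\Gamma$. So deleting the wall vertices leaves finite components. The wall vertices are independent, since each sphere is independent and distinct spheres are not adjacent. Hence the set of such $z$ has a Borel $3$-coloring.

\emph{Case 3: there is no stray vertex, and every vertex lies in finitely many cells.} Now each wall vertex lies in a unique maximal cell. Define $\rho(z)\in A^\Gamma$ by replacing the contents of each maximal cell with the pattern stored on its sphere. The map $\rho$ is Borel and equivariant. It remains to prove that $\rho(z)\in Y$.

Let $F$ be the union of some $B_i$ and the maximal cells that meet it. This set is finite and connected. Let $n$ be least such that $z\rest F$ appears in $P_n$. After translating $z$ and $F$, we have $z\rest F=P_n\rest F$. Let $y\in Y$ be the configuration used to construct $P_n$, and let $D$ be a ball selected in that construction which meets $F$. By the minimality of $n$, the set $F$ is not contained in the interior of $D$. So $F$ contains a point of the sphere of $D$. This point lies on the sphere of a cell contained in $F$, and that cell equals $D$ by Lemma~\ref{l:balls}(1) and~(2). Conversely, every cell contained in $F$ belongs to $\fN_n$, and so lies in a selected ball.

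It follows that the maximal cells in $F$ are exactly the selected balls that meet $F$. Hence $\rho(z)\rest F=y\rest F$. As $Y$ is closed and invariant and $i$ was arbitrary, $\rho(z)\in Y$.

\medskip
(2) Let $X$ be free, and let $x\mapsto y_x$ be an equivariant Borel map to $Y$. By Theorem~\ref{t:KST}, there are Borel sets $U_j\subseteq X$ that are maximal with pairwise distances greater than $20r_j$. By the same theorem, there are Borel maps $U_j\to\{1,\dots,|B_{300r_j}|\}$ separating distinct points within distance $300r_j$. Pulling these back along $g\mapsto g^{-1}\cdot x$ gives a scaffold $C^x$. Each map $x\mapsto z_n(y_x,C^x)$ is Borel and equivariant.

Let $X_0$ be the union of the orbits containing a point that lies in $N_{2r_n}(U_n)$ for infinitely many $n$. Every point of $X_0$ lies in infinitely many of the sets $N_{3r_n}(U_n)$. The components of $N_{7r_n}(U_n)$ are balls of diameter $14r_n\le r_{n+1}$. By Lemma~\ref{l:toast} with $s_n=r_n$, the set $X_0$ has a Borel $3$-coloring.

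For $x\notin X_0$, Lemma~\ref{l:local} shows that $z(x)=\lim_nz_n(y_x,C^x)$ exists. Let $q$ be a finite restriction of $z(x)$. By the same lemma, $z_n(y_x,C^x,O_n)\rest B_{r_n-1}$ extends $q$ for all large $n$. For one such $n$ we have $q_n=q$, and then $P_n$ extends $q$. So $z(x)\in M(Y)$, and $x\mapsto z(x)$ is the required map.
\end{proof}

\section{Variations on the complexity argument}\label{s:var}

\subsection{Diagonalization}\label{ss:diag}

Let $\Tr$ be the space of nonempty trees on $\N$. A nondecreasing sequence $f\in\N^\N$ \emph{avoids} $T\in\Tr$ if there are no $b\in[T]$ and $j\in\N$ with $b(n)\le f(n+j)$ for all $n$. By K\"onig's lemma this is a Borel relation. Every $f$ avoids every well-founded tree. If $f(n)\le f'(n+1)$ and $f'(n)\le f(n+1)$ for all $n$, then $f$ and $f'$ avoid the same trees. Finally, write $\bar b(n)=n+\max_{i\le n}b(i)$. Then
\begin{equation}\label{e:avoid}
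\text{if $f$ avoids $T$ and $b\in[T]$, then $f(n)\le\bar b(n)$ for infinitely many $n$.}
\end{equation}
Indeed, for every $j$ there is an $n$ with $f(n+j)<b(n)\le\bar b(n+j)$.

The following variant of \cite[Theorem 1.6]{TV} produces branches, rather than labelings, in the positive case. This lets us use different coloring problems in the two cases.

\begin{proposition}\label{p:diag}
Let $R$ be a Borel $m$-graph on $X$ with no Borel anti-game labeling. Let $x\mapsto f_x$ be a Borel map from $X$ to the nondecreasing sequences, and let $\Omega\subseteq2^\N$ be $\Sig$. Then there is a Borel map $(p,e)\mapsto T_{p,e}$ from $2^\N\times2^\N$ to $\Tr$ with the following properties.
\begin{enumerate}
\item If $p\in\Omega$, there is a Borel map $e\mapsto b_e$ with $b_e\in[T_{p,e}]$ for all $e$.
\item If $p\notin\Omega$, then $X_p=\{(e,x):f_x\text{ avoids }T_{p,e}\}$, equipped with the restriction of $R$ on each vertical section, has no Borel anti-game labeling.
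\end{enumerate}
\end{proposition}

\begin{proof}
Uniformize a universal $\coan$ set in its last coordinate. This gives a partial function
\[\Phi:2^\N\times2^\N\times X\rightharpoonup\{1,\dots,m\}\]
with $\coan$ graph, such that every Borel map $2^\N\times X\to\{1,\dots,m\}$ equals $\Phi(e,\cdot,\cdot)$ for some $e$. Say that $e$ is \emph{good for} $T$ if $\Phi(e,e,\cdot)$ is defined on all of $\{x:f_x\text{ avoids }T\}$ and is an anti-game labeling there. This is a $\coan$ condition: it says that each vertex receives a value and each edge receives a permitted pair of values. A total function with $\coan$ graph and finite range is Borel. By the assumption on $R$, no $e$ is good for a well-founded tree.

Fix a continuous map $(p,z)\mapsto S_{p,z}\in\Tr$ such that $p\in\Omega$ if and only if $S_{p,z}$ is well-founded for some $z\in\N^\N$. For $Q\in\Tr$, consider the pairs $(z,\varphi)$ where $\varphi:\N^{<\N}\to\N^{<\N}$ maps $S_{p,z}$ into $Q$ and preserves proper extension on $S_{p,z}$. This condition is closed in $(p,Q,z,\varphi)$. Identifying the space of all pairs $(z,\varphi)$ with $\N^\N$, we obtain a Borel map $(p,Q)\mapsto T(p,Q)\in\Tr$ such that the branches of $T(p,Q)$ are exactly these pairs.

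Let $U\subseteq2^\N\times(2^\N)^3$ be a universal $\coan$ set. Choose a continuous map $(a,p,e)\mapsto Q(a,p,e)\in\Tr$ such that $Q(a,p,e)$ is well-founded if and only if $(a,a,p,e)\in U$. The set of $(a,p,e)$ such that $e$ is good for $T(p,Q(a,p,e))$ is $\coan$, so it is a section $U_{a_0}$. Put $Q_{p,e}=Q(a_0,p,e)$ and $T_{p,e}=T(p,Q_{p,e})$. Then
\begin{equation}\label{e:fix}
Q_{p,e}\text{ is well-founded}\iff e\text{ is good for }T_{p,e}.
\end{equation}
When these conditions hold, $T_{p,e}$ has a branch. Therefore
\begin{equation}\label{e:rank}
\text{if $Q_{p,e}$ is well-founded, then some $S_{p,z}$ is well-founded of no greater rank.}
\end{equation}

Suppose that $p\notin\Omega$. By \eqref{e:fix} and \eqref{e:rank}, no $e$ is good for $T_{p,e}$. A Borel anti-game labeling of $X_p$ would be a restriction of some $\Phi(e,\cdot,\cdot)$, and this $e$ would be good for $T_{p,e}$. This proves (2).

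Suppose that $p\in\Omega$. Choose $z$ such that $S=S_{p,z}$ is well-founded of least possible rank. Give rank $\infty$ to the nodes of a tree that lie on a branch. By \eqref{e:rank}, for every $e$ the root of $Q_{p,e}$ has rank at least that of the root of $S$. Put $\varphi_e(\emptyset)=\emptyset$. For a child $t$ of $s$ in $S$, let $\varphi_e(t)$ be the first child of $\varphi_e(s)$ whose rank in $Q_{p,e}$ is at least the rank of $t$ in $S$. Such a child exists by induction. Off $S$, let $\varphi_e$ take the value $\emptyset$. Having rank at least a fixed countable ordinal is a Borel condition. So $b_e=(z,\varphi_e)$ is Borel in $e$, which proves (1).
\end{proof}

\subsection{A target graph that is constant along lines}\label{ss:game}

A vertex labeled from a finite alphabet cannot hold a point of $[\N]^\N$, but a whole line can. We therefore modify the homomorphism graph of \cite{Hom} so that this point is constant along $\alpha_1\alpha_2$-lines. Fix $m\ge3$ and define an $m$-graph $R$ on $V=[\N]^\N\times\Z_3$ as follows.
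\begin{itemize}
\item For $i=1,2$, the graph $R_i$ joins $(x,t)$ to $(x,t')$ whenever $t\ne t'$.
\item For $i\ge3$, the graph $R_i$ joins $(x,t)$ to $(x',t)$ whenever $(x,x')\in\fG_S$.
\end{itemize}
Each $R_i$ is closed and locally finite, and has no isolated vertices. Let
\[\HOM(R)=\{h\in V^{\Gamma_m}:(h(g),h(g\alpha_i))\in R_i\text{ for all $g$ and $i$}\},\]
with the shift action.

\begin{proposition}\label{p:game}
The free part of $\HOM(R)$ has no Borel anti-game labeling.
\end{proposition}

\begin{proof}
Suppose that it has one. By Theorem~\ref{t:quoted}(2) for $\fH=\bigcup_iR_i$, it extends to a Borel anti-game labeling $c$ of $\HOM(R)$.

For $v\in V$ and $i\le m$, consider the following game $\mathbb G(v,i)$ in the style of Marks. The players build $h\in\HOM(R)$ with $h(1)=v$. In round $n\ge1$, Alice defines $h$ on the reduced words of length $n$ that begin with $\alpha_i$. Bob then defines it on the other words of length $n$. Bob wins if $c(h)=i$. In each position the legal moves form a nonempty finite set, which can be enumerated in a Borel way. So these are Borel games on $\N$, uniformly in $v$, and they are determined \cite{Martin}.

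For every $v$, Bob wins $\mathbb G(v,i)$ for some $i$. Otherwise we could run winning strategies of Alice in all $m$ games at once, using their moves as Bob's moves in the other games. This would produce a single $h$ with $c(h)\ne i$ for all $i$.

If $(v,v')\in R_i$, then Bob does not win both $\mathbb G(v,i)$ and $\mathbb G(v',i)$. Otherwise, let Alice open the two games with $v'$ and $v$, respectively. Afterwards, use Bob's move in round $n$ of either game, translated by $\alpha_i$, as Alice's move in round $n+1$ of the other. The outcomes are $h$ and $\alpha_i\cdot h$ for some $h$, and both have label $i$.

By $3m$ applications of Theorem~\ref{t:quoted}(1), there is an infinite $H\subseteq\N$ such that the winner of each game $\mathbb G((x,t),i)$ does not depend on $x\in[H]^\N$. For each $t\in\Z_3$ choose $i(t)$ such that Bob wins $\mathbb G((H,t),i(t))$. Comparing $H$ with $H\setminus\{\min H\}$ shows that $i(t)\in\{1,2\}$. So $i(t)=i(t')$ for some $t\ne t'$. But $(H,t)$ and $(H,t')$ are $R_{i(t)}$-adjacent, a contradiction.
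\end{proof}

\subsection{Compactification}\label{ss:compact}

We regard a subset of $\Z$ that is unbounded in both directions as a path, in which consecutive elements are neighbors.

\begin{definition}
A word $w\in\{0,1,*\}^\Z$ \emph{encodes} $\xi\in\N^\N$ if there are sets $\Z=J_0\supseteq J_1\supseteq\cdots$, each unbounded in both directions, such that the following hold for every $n$.
\begin{enumerate}
\item[(a)] Consecutive points of $J_{n+1}$ are at least $2^{\xi(n)+3}$ and fewer than $2^{\xi(n)+4}$ steps apart in $J_n$.
\item[(b)] A point of $J_n\setminus J_{n+1}$ carries $*$ if and only if one of its neighbors in $J_n$ belongs to $J_{n+1}$.
\item[(c)] If $a,a'\in J_n\setminus J_{n+1}$ carry bits and no point of $J_{n+1}$ lies between them, then $w(a)+a\equiv w(a')+a'\pmod2$.
\end{enumerate}
Let $W_0$ be the set of words that encode some sequence, and let $W$ be its closure.
\end{definition}

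Encoding is invariant under translations and reflections of $\Z$. Condition (c) is not needed for decoding. Its purpose is to make every limit word that encodes nothing determine a $2$-coloring of $\Z$.

\begin{lemma}\label{l:code}\leavevmode
\begin{enumerate}
\item The set $W_0$ is Borel. Each $w\in W_0$ encodes a unique sequence $\xi(w)$, and $w\mapsto\xi(w)$ is continuous on $W_0$.
\item There is a Borel map $\sigma:W\setminus W_0\to2$ whose value changes under each of the reflections $a\mapsto1-a$ and $a\mapsto-1-a$.
\item Let a $2$-regular acyclic Borel graph be given, with a Borel map $\xi$ to $\N^\N$ that is constant on components. Then the graph has a Borel labeling by $\{0,1,*\}$ under which each component encodes its value of $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any word $w$ put $J_0(w)=\Z$. As long as $J_n(w)$ is unbounded in both directions, let $J_{n+1}(w)$ consist of those of its points whose two neighbors in $J_n(w)$ both carry $*$. If $w$ encodes $\xi$, then $J_n=J_n(w)$ for all $n$, by (b) and because the gaps in (a) have length at least $8$. By (a), the word determines $\xi$.

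Let $w_i\to w$ with $w_i\in W_0$. Suppose that $J_n(w)$ is unbounded in both directions and that $J_n(w_i)\to J_n(w)$ pointwise, as is true for $n=0$. Then $J_{n+1}(w_i)\to J_{n+1}(w)$. If $J_{n+1}(w)$ has at least two points, then a gap between consecutive ones determines $\xi(w_i)(n)$ for all large $i$. In that case $J_{n+1}(w)$ is unbounded in both directions, and (a)--(c) at level $n$ pass to the limit.

There are therefore two possibilities. If all the sets $J_n(w)$ are infinite, then $\xi(w_i)$ converges and $w$ encodes the limit. Otherwise there is a first $n$ with $|J_{n+1}(w)|\le1$, and $w\notin W_0$. This proves (1).

In the second case, if $J_{n+1}(w)=\{a\}$, put $\sigma(w)=a\bmod2$. If $J_{n+1}(w)$ is empty, then (b) and (c) for the words $w_i$ show that every $a\in J_n(w)$ carries a bit, and that $w(a)+a\bmod2$ does not depend on $a$. Let $\sigma(w)$ be this value. Both reflections change the parity of every position, which proves (2).

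For (3), let $J_0$ be the vertex set. Given $J_n$, use Theorem~\ref{t:KST}, separately for each value of $\xi(n)$, to choose a Borel maximal set $J_{n+1}\subseteq J_n$ whose points are at least $2^{\xi(n)+3}$ steps apart in $J_n$. Maximality gives (a). Place the stars according to (b). For each gap of $J_{n+1}$, choose one endpoint using a Borel linear order. Label the remaining points of $J_n$ in the gap by the parity of their distance from that endpoint in the original graph. Finally, label the points of $\bigcap_nJ_n$ by $0$.
\end{proof}

\begin{proposition}\label{p:subshift}
Let $m\ge3$, let $A=\{0,1,*\}\times\Z_3$, and let $\Omega\subseteq2^\N$ be $\Sig$. There is a Borel map $p\mapsto Y_p$ from $2^\N$ to the subshifts of $A^{\Gamma_m}$ with the following properties.
\begin{enumerate}
\item If $p\in\Omega$, then $Y_p$ splits into two invariant Borel sets, one with a Borel $3$-coloring and the other with a system of even lines.
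\item If $p\notin\Omega$, then some free $\Gamma_m$-space with no Borel anti-game labeling maps to $Y_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{p:game}, we may apply Proposition~\ref{p:diag} to the free part of $\HOM(R)$, with $f_h$ the first coordinate of $h(1)$. We obtain trees $T_{p,e}$ and sets $X_p$. Neighbors in $\fG_S$ avoid the same trees, so each $X_p$ is a free $\Gamma_m$-space. The set
\[D=\{(p,e,x)\in2^\N\times2^\N\times[\N]^\N:x\text{ avoids }T_{p,e}\}\]
is Borel. By \cite[13.7]{Kec}, there are a closed set $F\subseteq\N^\N$ and a continuous bijection $\theta:F\to D$. Its inverse is Borel.

For $y\in A^{\Gamma_m}$ and $g\in\Gamma_m$, let $t_g(y)$ be the second coordinate of $y(g)$. Let $w_g(y)$ be the word of first coordinates along the line $g\langle\alpha_1,\alpha_2\rangle$, with $g$ in position $0$ and $g\alpha_1$ in position $1$. Replacing $g$ by $g\alpha_1$ or $g\alpha_2$ applies one of the two reflections of Lemma~\ref{l:code}(2).

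Let $\fE$ be the set of pairs $(p,y)$ for which there are $e$ and $(x_g)_{g\in\Gamma_m}$ such that
\begin{itemize}
\item the map $g\mapsto(x_g,t_g(y))$ belongs to $\HOM(R)$;
\item for every $g$, we have $(p,e,x_g)\in D$, and $w_g(y)$ encodes $\theta^{-1}(p,e,x_g)$.
\end{itemize}
Let $Y_p$ be the section of the closure $\overline\fE$ at $p$. To ensure that it is nonempty, add the two configurations $g\mapsto(|g|+\varepsilon\bmod2,\,0)$, where $\varepsilon\in2$. Their lines carry alternating words. These lie in $W\setminus W_0$, as one sees by letting $\xi(0)\to\infty$. The sets $Y_p$ are subshifts, and all their lines carry words of $W$. They are the sections of a compact set, so $p\mapsto Y_p$ is Borel.

Suppose that $p\notin\Omega$. Then $X_p$ has no Borel anti-game labeling. The map $(e,h)\mapsto\theta^{-1}(p,e,f_h)$ is constant on the $\alpha_1\alpha_2$-lines of $X_p$. Encode it by Lemma~\ref{l:code}(3), and pair the resulting label with the second coordinate of $h(1)$. The induced equivariant map takes $X_p$ into $Y_p$. This proves (2).

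Suppose that $p\in\Omega$, and let $Y_p'=\{y\in Y_p:w_g(y)\in W_0\text{ for all }g\}$. By Lemma~\ref{l:code}(2), the set $\{y\in Y_p:w_1(y)\notin W_0\}$ is a system of even lines in $Y_p\setminus Y_p'$.

For $y\in Y_p'$, write $(p,y)$ as a limit of points $(p_i,y_i)\in\fE$, with witnesses $e_i$ and $x^i_g$. By Lemma~\ref{l:code}(1), $\xi(w_g(y_i))\to\xi(w_g(y))$, and the limit lies in $F$. So
\[(p_i,e_i,x_g^i)\to\theta(\xi(w_g(y)))\in D\qquad\text{for every }g.\]
The graphs $R_1,\dots,R_m$ are closed, so $(p,y)\in\fE$. Its witnesses $e$ and $x_g$ are unique, and are Borel functions of $y$.

Let $b_e$ be the branches from Proposition~\ref{p:diag}(1). As in \cite{DT,TV}, they yield $3$-colorings $\kappa_e$ of $\fG_S$ restricted to $\{x:x\text{ avoids }T_{p,e}\}$, which are Borel jointly in $e$ and $x$. We recall the argument. Cut $\N$ into intervals with right endpoints $\bar b_e(2i)$, $i\in\N$. If only finitely many intervals contained two points of $x$, then for some constant $c$ and all large $n$ we would have $x(n)>\bar b_e(2n-2c)\ge\bar b_e(n)$. This contradicts \eqref{e:avoid}. So the forward shift orbit of $x$ meets the set of those $x'$ for which $x'(0)$ and $x'(1)$ lie in the same interval and $x'(2)$ lies in a later one. This set is independent. Give it color $2$, and color the other points by the parity of their first hitting time.

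Now $y\mapsto\kappa_e(x_1)+t_1(y)\in\Z_3$ is a Borel coloring of $Y_p'$. Indeed, $\alpha_1$ and $\alpha_2$ change the second summand and fix the first, while the other generators do the opposite.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Reduction to two letters}

The alphabets above do not depend on $m$. We can therefore trade letters for generators, by inducing from a subgroup of finite index.

Fix $2\le l<\Delta$. Let $K\subseteq\Gamma_\Delta$ be the finite subtree consisting of $\alpha_{l+1},\dots,\alpha_\Delta$ and a geodesic path $g_0=1,\ g_1=\alpha_\Delta,\ g_2,\dots,g_{20}$. An \emph{exit} is a pair $(g,i)$ with $g\in K$ and $g\alpha_i\notin K$. There are $m=(\Delta-2)|K|+2\ge3$ exits. Number them from $1$ to $m$ so that $(1,i)$ has number $i$ for $i\le l$. To avoid confusion, write $\beta_1,\dots,\beta_m$ for the generators of $\Gamma_m$. For a $\Gamma_m$-space $X$, let $\Gamma_\Delta$ act on $K\times X$ by the involutions
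\[\alpha_i\cdot(g,x)=\begin{cases}(g\alpha_i,x)&\text{if }g\alpha_i\in K,\\(g,\beta_j\cdot x)&\text{if $(g,i)$ is the exit with number $j$.}\end{cases}\]

\begin{lemma}\label{l:induce}\leavevmode
\begin{enumerate}
\item If $X$ is free, then so is $K\times X$. If $X$ is a minimal subshift, then $K\times X$ is minimal.
\item If $k\ge2$ and $\chi_B(X)\le k$, then $\chi_B(K\times X)\le k$.
\item If $l=2$ and $X$ has a system of even lines, then $K\times X$ has an isolated one.
\item If $\chi_B(K\times X)\le\Delta$, then $X$ has a Borel anti-game labeling.
\item If $|A|\le256$, there is a continuous equivariant injection $K\times A^{\Gamma_m}\to2^{\Gamma_\Delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Schreier graph of $K\times X$ arises from that of $X$ by expanding each vertex into a copy of the tree $K$. This preserves acyclicity, and the orbits are the products of $K$ with the orbits of $X$. This gives (1). For (2), turn a coloring $c$ into $(g,x)\mapsto c(x)+|g|\bmod k$. For (3), turn a system $L$ into $\{1\}\times L$.

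(4) Let $c:K\times X\to\{1,\dots,\Delta\}$ be a Borel coloring, and fix $x$. Let each $g\in K$ pick the edge $\{g,g\alpha_{c(g,x)}\}$. No edge of $K$ is picked twice, and $K$ has only $|K|-1$ edges. So $(g,c(g,x))$ is an exit for some $g$. Label $x$ by the least number of such an exit. Suppose that $x$ and $\beta_j\cdot x$ both receive the number $j$ of the exit $(g,i)$. Then the adjacent points $(g,x)$ and $(g,\beta_j\cdot x)$ both have color $i$, a contradiction.

(5) Identify $A$ with a set of $8$-bit strings. Put $\lambda(g,x)=1$ for $g\in\{g_2,g_3,g_4\}$. Let $\lambda(g_6,x),\lambda(g_8,x),\dots,\lambda(g_{20},x)$ be the bits of $x(1)$, and let $\lambda$ vanish elsewhere. We check that the map induced by $\lambda$ is injective.

A point has first coordinate $g_3$ if and only if $\lambda$ equals $1$ at that point and at all its neighbors. For each $g\in K$, the element $g_3^{-1}g$ maps $\{g\}\times A^{\Gamma_m}$ onto $\{g_3\}\times A^{\Gamma_m}$. So two points with the same image have the form $(g,x)$ and $(g,x')$. Given $g'\in K$ and $\delta\in\Gamma_m$, a single element of $\Gamma_\Delta$ carries them to $(g',\delta\cdot x)$ and $(g',\delta\cdot x')$. Reading the eight bits gives $(\delta\cdot x)(1)=(\delta\cdot x')(1)$ for all $\delta$. Hence $x=x'$.
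\end{proof}

When $|\hat A|\le256$, let $M^*(Y)\subseteq2^{\Gamma_\Delta}$ be the image of $K\times M(Y)$ under the injection for the alphabet $\hat A$. It is a minimal free subshift isomorphic to $K\times M(Y)$, and it is a Borel function of the subshift $Y\subseteq A^{\Gamma_m}$.

\subsection{Complexity for subshifts}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Being minimal and being free are $\coan$ conditions on a subshift. As in the proof of Proposition~\ref{p:diag}, it is $\coan$ to say that a given real codes a Borel $k$-coloring of a given subshift. So the set in question is $\Sig$. To prove hardness, let $\Omega\subseteq2^\N$ be $\Sig$.

\medskip\noindent\emph{The case $k=\Delta$.} Take $K$ and $m$ for $l=2$, and take $Y_p\subseteq A^{\Gamma_m}$ from Proposition~\ref{p:subshift}. Here $|\hat A|=9+162\le256$. We show that
\[p\in\Omega\iff\chi_B(M^*(Y_p))\le\Delta.\]

Let $p\in\Omega$. By Theorem~\ref{t:model}(1) and Proposition~\ref{p:subshift}(1), the subshift $M(Y_p)$ splits into invariant Borel sets $M_0$ and $M_1$, where $M_0$ has a Borel $3$-coloring and $M_1$ has a system of even lines. By Lemma~\ref{l:induce}, the space $K\times M_0$ has a Borel $3$-coloring, while $K\times M_1$ is free and has an isolated system of even lines. Lemma~\ref{l:brooks} now gives $\chi_B(M^*(Y_p))\le\Delta$.

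Conversely, suppose that $\chi_B(M^*(Y_p))\le\Delta$. By Lemma~\ref{l:induce}(4), the subshift $M(Y_p)$ has a Borel anti-game labeling. By Theorem~\ref{t:model}(2), so does every free $\Gamma_m$-space that maps to $Y_p$: pull the labeling back where the map is defined, and use the $3$-coloring elsewhere. Proposition~\ref{p:subshift}(2) shows that $p\in\Omega$.

\medskip\noindent\emph{The case $k<\Delta$.} By the previous case, Borel $k$-colorability is $\Sig$-hard for free subshifts $Z\subseteq2^{\Gamma_k}$. Take $K$ and $m$ for $l=k$, and identify $\Gamma_k$ with $\langle\beta_1,\dots,\beta_k\rangle\le\Gamma_m$. Let $\pi:\Gamma_m\to\Gamma_k$ be the retraction that sends $\beta_j$ to $\beta_1$ for $j>k$. Put $Y_Z=\{z\circ\pi:z\in Z\}\subseteq2^{\Gamma_m}$. This subshift depends continuously on $Z$, and it is a copy of $Z$ on which $\Gamma_m$ acts through $\pi$. It suffices to show that
\[\chi_B(Z)\le k\iff\chi_B(M^*(Y_Z))\le k.\]

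A coloring of $Z$ is also a coloring of $Y_Z$. As $k\ge3$, the forward implication follows from Theorem~\ref{t:model}(1) and Lemma~\ref{l:induce}(2).

For the converse, restrict a Borel $k$-coloring of $K\times M(Y_Z)$ to $\{1\}\times M(Y_Z)$. This colors $M(Y_Z)$ as a $\Gamma_k$-space. Let $X$ be the quotient of $\Gamma_m\times Z$ by the relations $(\gamma\delta,z)\sim(\gamma,\delta\cdot z)$ for $\delta\in\Gamma_k$, with $\Gamma_m$ acting on the first coordinate. This is a free $\Gamma_m$-space, and it maps to $Y_Z$ by $[\gamma,z]\mapsto\gamma\cdot(z\circ\pi)$. By Theorem~\ref{t:model}(2), it almost maps to $M(Y_Z)$. So $X$ has a Borel $k$-coloring as a $\Gamma_k$-space. Since $z\mapsto[1,z]$ is $\Gamma_k$-equivariant, $\chi_B(Z)\le k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:basis}]
Receiving a Borel homomorphism from a fixed Borel graph is a $\Sig$ condition on a subshift. A countable family as in the statement would therefore make the set in Theorem~\ref{t:main} a $\mathbf{\Pi}^1_2$ set. This is impossible for a $\Sig$-complete set.
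\end{proof}

\subsection{Complexity for hyperfinite forests}

We use two facts about locally finite Borel graphs from \cite{CJMST23}. The asymptotic separation index is at most the Borel asymptotic dimension. If the index is finite, then the Borel asymptotic dimension equals the ordinary one, which is at most $1$ for forests. So a locally finite Borel forest has Borel asymptotic dimension at most $1$ if $\asi\le1$, and infinite Borel asymptotic dimension otherwise.

\begin{proof}[Proof of Theorem~\ref{t:hyp}]
By \cite{CJMST20}, there is a hyperfinite $\Delta$-regular acyclic Borel graph $\fG$ on a space $X$ with $\chi_B(\fG)=\Delta+1$. Let $\fH_0\subseteq\fH_1\subseteq\cdots$ witness its hyperfiniteness. The \emph{weight} of an edge is the number of vertices of its component in the first $\fH_j$ that contains it. A connected subgraph whose edges have weight at most $t\ge1$ has at most $t$ vertices. Indeed, in any finite connected piece, consider an edge that appears last.

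Let $f_x(n)$ be the largest weight of an edge meeting $N_n(\{x\})$. Then $f_y(n)\le f_x(n+d(x,y))$. Apply Proposition~\ref{p:diag} to the $\Delta$-graph $(\fG,\dots,\fG)$, whose anti-game labelings are the $\Delta$-colorings of $\fG$. Let $\fG_p$ be the resulting graph on $X_p$. Each vertical section of $X_p$ is a union of components of $\fG$. So $\fG_p$ is hyperfinite, $\Delta$-regular and acyclic. If $p\notin\Omega$, then $\chi_B(\fG_p)=\Delta+1$. By Lemma~\ref{l:toast}(1) and the facts above, it remains to prove that $\asi(\fG_p)\le1$ for $p\in\Omega$.

Using the branches $b_e$, define Borel functions of $e$ by $a_0=1$ and $a_{i+1}=\bar b_e(5a_i)$. Let $(e,x)\in X_p$. If $5a_i\le n<5a_{i+1}$ and $f_x(n)\le\bar b_e(n)$, then $f_x(5a_i)\le a_{i+2}$. By \eqref{e:avoid}, this happens for infinitely many $i$. For each such $i$, the set
\[V_i=\{(e',y)\in X_p:f_y(4a_i(e'))\le a_{i+2}(e')\}\]
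contains the ball of radius $a_i$ about $(e,x)$. So for each component there is an $\varepsilon\in2$ such that each of its points lies in $V_{2n+\varepsilon}$ for infinitely many $n$. Take the least such $\varepsilon$, and on that component put $s_n=a_{2n+\varepsilon}$ and $U_n=V_{2n+\varepsilon}$. Every edge meeting $N_{4s_n}(U_n)$ has weight at most $s_{n+1}$. So the components of that set have diameter at most $s_{n+1}$, and Lemma~\ref{l:toast}(2) applies.
\end{proof}

\section{Remarks and further directions}\label{s:remarks}

Compactness and hyperfiniteness each leave the coloring problem as hard as possible, but together they make it trivial. A hyperfinite free subshift of $2^{\Gamma_\Delta}$ is topologically amenable \cite[Appendix A]{FKSV}. By work of Naryshkin and Vaccaro \cite{NV}, its Schreier graph then has finite Borel asymptotic dimension. So it has a Borel $3$-coloring.

We have not obtained the gap of Theorem~\ref{t:hyp} for subshifts. The limit orbits added in Section~\ref{ss:compact} are colored by Lemma~\ref{l:brooks}, which saves only one color.

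\begin{question}
Let $\Delta\ge4$. Is it $\Sig$-hard to distinguish the free subshifts of $2^{\Gamma_\Delta}$ with $\chi_B\le3$ from those with $\chi_B=\Delta+1$?
\end{question}

The proof of Theorem~\ref{t:model} relies on the geometry of the tree. In particular, a sphere is large enough to store its ball, and a limit of spheres selects an end.

\begin{question}
For which finitely generated groups $\Gamma$, with a fixed finite generating set, is there a $k$ such that Borel $k$-colorability of minimal free subshifts of $2^\Gamma$ is $\Sig$-complete?
\end{question}

\end{document}
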